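\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\eps}{\varepsilon}

\title{Excluding a biclique and an induced tree:\\ a short proof of polynomial degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott, Seymour and Spirkl proved that, for each tree $H$, a graph with no induced copy of $H$ and no $K_{t,t}$ subgraph has degeneracy bounded by a polynomial in $t$. We give a proof in about a page: we embed $H$ greedily at random, and bound the chance of getting stuck by running one random walk backwards. If $H$ has $k\ge 2$ vertices and radius $\eta$, and $K_{s,t}$ is excluded, the bound is $k^2(2s)^{k\eta+1}t$. So the same argument gives their theorem that the dependence on $t$ is linear when $s$ is fixed.
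\end{abstract}

\section{Introduction}

The background to this paper is a conjecture of Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner}:

\begin{thm}\label{GS}
{\bf Conjecture:} If $H$ is a forest, the chromatic number of $H$-free graphs is bounded by a function of their clique number.
\end{thm}
(Here $G$ is {\em $H$-free} when none of its induced subgraphs is isomorphic to $H$.)

Much more is known when complete bipartite subgraphs, not necessarily induced, take the place of cliques. R\"odl proved the corresponding bound on chromatic number (see~\cite{SSS} for the history). In fact one can bound the {\em degeneracy} $\partial(G)$, the largest minimum degree of a nonnull subgraph of $G$, as was shown by Kierstead and Penrice~\cite{KP}:

\begin{thm}\label{KP}
If $H$ is a forest and $t\ge 1$ is an integer, the $H$-free graphs with no $K_{t,t}$ subgraph have bounded degeneracy.
\end{thm}

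Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e and Walczak~\cite{bonamy} asked whether the bound can be made polynomial in $t$, and showed that it can for paths. Scott, Seymour and Spirkl~\cite{SSS} settled the general case:

\begin{thm}\label{main}
Let $H$ be a forest. There exists $c>0$ such that, for all integers $t\ge 1$, every $H$-free graph $G$ with no $K_{t,t}$ subgraph satisfies $\partial(G)\le t^c$.
\end{thm}
(In~\cite{SSS} the bound is written $\tau(G)^c$, where $\tau(G)$ is the largest $t$ for which $G$ has a $K_{t,t}$ subgraph. This follows from \ref{main} by doubling $c$, except when $\tau(G)=1$. That case has to be excepted, as a triangle shows.) By a separate argument, relying on a theorem from~\cite{KP}, they also proved:

\begin{thm}\label{linear}
Let $H$ be a forest and $s\ge 1$ an integer. There exists $c>0$ such that, for all integers $t\ge 1$, every $H$-free graph $G$ with no $K_{s,t}$ subgraph satisfies $\partial(G)\le ct$.
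\end{thm}

Our purpose is to give a short proof of \ref{main} from first principles. A tree has {\em radius at most $\eta$} if some vertex is within distance $\eta$ of all the others. We will show the following, which implies both \ref{main} and \ref{linear}:

\begin{thm}\label{explicit}
Let $s,t,\eta\ge 1$ be integers, and let $H$ be a tree with $k\ge 2$ vertices and radius at most $\eta$. If $G$ is $H$-free and has no $K_{s,t}$ subgraph, then $\partial(G)<k^2(2s)^{k\eta+1}t$.
\end{thm}
With $s=t$ this also improves the explicit form of \ref{main} stated in~\cite{SSS}, where the exponent is $(\eta+3)!\,k$.

Several proofs of \ref{main} are known. The original one finds a very wide tree whose paths from the root are induced, by induction on its height, and then prunes it repeatedly to extract $H$. Gir\~ao and Hunter~\cite{GH} showed that in every hereditary class a bound as in \ref{KP} implies a polynomial one, and so \ref{main} follows from their theorem and \ref{KP}. Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}, as part of a study of general bipartite $H$, obtained the exponent $O(k)$ for large $t$. That order is optimal, and \ref{explicit} matches it only for trees of bounded radius.

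Closest to this paper are two proofs of a generalization of \ref{main} to ``sparse'' host graphs. Fox, Nenadov and Pham~\cite{FNP} construct a probability distribution on the induced copies of each subtree of $H$, by inductively gluing smaller distributions while maintaining consistency relations between them. Nguyen and Oum~\cite{NO} use locally injective homomorphisms, and obtain an exponent of order $k\eta$. The proof below needs no induction on $H$, no auxiliary tree and no gluing. It analyses the random greedy embedding of $H$ itself, using one counting lemma, one ratio of probabilities and a union bound. It also proves the generalization, as we explain in section 3.

The ingredients have been used before. The counting lemma \ref{bad} is standard, and versions of it appear in~\cite{HMST,SSS}. Applying it repeatedly as random vertices are exposed, as in claim (2) below, is an argument found in section 3 of~\cite{FNP}. Random greedy embeddings of trees, not required to be induced, were studied by Sudakov and Vondr\'ak~\cite{SV} and by Mubayi and Verstra\"ete~\cite{MV}. It is well known that a stationary random walk can be reversed, and more generally that a stationary tree-indexed walk does not depend on its root (see~\cite{CKLL}). Bierbaumer and Buci\'c~\cite{BB} recently used such walks to find many short closed walks in $H$-free graphs. What we add is the comparison in claim (1), which lets us use reversibility for the greedy {\em induced} embedding.

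Graphs are finite and simple throughout. For a vertex $v$ of $G$, we write $N(v)$ for its set of neighbours, $\deg(v)=|N(v)|$, and $N[v]=N(v)\cup\{v\}$.

\section{Growing a tree at random}

Suppose that we build an induced copy of $H$ one vertex at a time, and need to give some vertex $v$ a new neighbour. The danger is that the other vertices already chosen might dominate $N(v)$. But few vertices are adjacent to almost all of a given large set, so vertices chosen at random {\em after} $v$ are unlikely to do this. The difficulty lies with those chosen {\em before} $v$. We will see that, at a polynomial cost in probability, $v$ can be chosen first.

We begin with the counting lemma. Given $s\ge 1$, say that $v\in V(G)$ is {\em bad} for a set $X\subseteq V(G)$ if $|X\setminus N[v]|<|X|/(2s)$.

\begin{thm}\label{bad}
Let $s,t\ge 1$ be integers, let $G$ have no $K_{s,t}$ subgraph, and let $X\subseteq V(G)$ with $|X|\ge 2(s+t)$. Then fewer than $s$ vertices are bad for $X$.
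\end{thm}
\Proof
If $u_1,\ldots,u_s$ are distinct and bad for $X$, then at least $|X|/2\ge s+t$ members of $X$ belong to all of $N[u_1],\ldots,N[u_s]$. At least $t$ of them are different from $u_1,\ldots,u_s$, and so $G$ has a $K_{s,t}$ subgraph, a contradiction.~\bbox

We can now prove \ref{explicit}, repeated here for convenience:

\begin{thm}\label{explicit2}
Let $s,t,\eta\ge 1$ be integers, and let $H$ be a tree with $k\ge 2$ vertices and radius at most $\eta$. If $G$ is $H$-free and has no $K_{s,t}$ subgraph, then $\partial(G)<k^2(2s)^{k\eta+1}t$.
\end{thm}
\Proof
Let $\eps=(2s)^{-k}$ and $d=k^2(2s)^{k\eta+1}t=2k^2st\eps^{-\eta}$; thus $\eps d\ge 2(s+t)$. Suppose that $\partial(G)\ge d$. By passing to an induced subgraph, we may assume that $G$ has minimum degree at least $d$. Name the vertices of $H$ as $1,\ldots,k$, in order of distance from a vertex $1$ that is within distance $\eta$ of all the others. Each $j>1$ then has exactly one neighbour $p(j)$ smaller than $j$. Given $v_1,\ldots,v_{j-1}\in V(G)$, let
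$$A_j=N(v_{p(j)})\setminus\bigcup_{h<j,\ h\ne p(j)}N[v_h].$$
By {\em step $j$} we mean the following: if $|A_j|<\eps\deg(v_{p(j)})$, halt; otherwise choose $v_j\in A_j$ uniformly at random.

In the {\em forward experiment} we choose $v_1\in V(G)$ with probability proportional to its degree, and then perform steps $2,\ldots,k$ in turn. If no step halts, then $v_1,\ldots,v_k$ are distinct and induce a copy of $H$, which is impossible. So we can fix $i\in\{2,\ldots,k\}$ such that the experiment halts at step $i$ with probability at least $1/k$. Call a sequence $(v_1,\ldots,v_{i-1})$ {\em stuck} if the forward experiment can generate it and then halt at step $i$.

Let $q=p(i)$, and let $P$ be the vertex set of the path of $H$ between $1$ and $q$. Thus $|P|\le\eta$, and all members of $P$ are less than $i$. In the {\em backward experiment} we
\begin{itemize}
\item choose $v_q\in V(G)$ with probability proportional to its degree;
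\item for each $j\in P\setminus\{1\}$, in decreasing order, choose $v_{p(j)}\in N(v_j)$ uniformly at random; and then
\item for each $j\in\{1,\ldots,i-1\}\setminus P$, in increasing order, perform step $j$.
\end{itemize}
(Step $j$ looks only at $v_1,\ldots,v_{j-1}$, and these have all been chosen when it is performed.) Unless it halts, this experiment outputs a sequence $(v_1,\ldots,v_{i-1})$, possibly with repetitions. Let $\beta$ be the probability that it outputs a stuck sequence.

\bigskip
\noindent(1) {\em $\beta\ge\eps^{\eta-1}/k$.}
\bigskip

\noindent Fix a stuck sequence. For $1<j<i$ we have $v_j\in A_j\subseteq N(v_{p(j)})$ and $|A_j|\ge\eps\deg(v_{p(j)})$. Let $w$ be the product of $1/|A_j|$ over all $j<i$ not in $P$. The forward and backward experiments generate the sequence with probabilities
$$w\cdot\frac{\deg(v_1)}{2|E(G)|}\prod_{j\in P\setminus\{1\}}\frac{1}{|A_j|}
\qquad\text{and}\qquad
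w\cdot\frac{\deg(v_q)}{2|E(G)|}\prod_{j\in P\setminus\{1\}}\frac{1}{\deg(v_j)}$$
respectively. As $j$ runs through $P\setminus\{1\}$, $p(j)$ runs through $P\setminus\{q\}$. Hence the second probability divided by the first is
$$\prod_{j\in P\setminus\{1\}}\frac{|A_j|}{\deg(v_{p(j)})}\ge\eps^{\eta-1}.$$
Summing over all stuck sequences gives (1).

\bigskip
\noindent(2) {\em $\beta\le ks/(\eps d)$.}
\bigskip

\noindent Run the backward experiment. When $v_q$ has been chosen, put $X=N(v_q)$; and each time a further vertex $v$ is chosen, replace $X$ by $X\setminus N[v]$. Call the choice of $v$ {\em unlucky} if, just before this replacement, $|X|\ge\eps d$ and $v$ is bad for $X$. Given all the earlier choices, $X$ is determined, and $v$ is uniform in a set of size at least $\eps d$. So by \ref{bad}, each choice is unlucky with probability at most $s/(\eps d)$. There are fewer than $k$ choices, and hence the probability that one of them is unlucky is at most $ks/(\eps d)$.

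Now suppose that a sequence is output and no choice is unlucky. Inductively, after $m$ replacements we have
$$|X|\ge(2s)^{-m}\deg(v_q)\ge\eps\deg(v_q)\ge\eps d.$$
The final set $X$ is $A_i$. Thus $|A_i|\ge\eps\deg(v_q)$, and the sequence is not stuck. So (2) holds.

\bigskip
Together, (1) and (2) give $d\le k^2s\eps^{-\eta}$, contrary to the definition of $d$. This completes the proof of \ref{explicit2}.~\bbox

\noindent{\bf Proof of \ref{main} and \ref{linear}.}\ \
Every forest is an induced subgraph of a tree, so we may assume that $H$ is a tree, with $k\ge 2$ vertices and radius at most $\eta$ say. By \ref{explicit2}, \ref{linear} holds with $c=k^2(2s)^{k\eta+1}$. For \ref{main}, if $t=1$ then $G$ has no edges. If $t\ge 2$, then $k\le t^k$ and $2t\le t^2$, and so \ref{explicit2} with $s=t$ gives
$$\partial(G)<k^2(2t)^{k\eta+1}t\le t^{2k\eta+2k+3}.$$
Thus \ref{main} holds with $c=2k\eta+2k+3$.~\bbox

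\section{Excluding a dense pair}

Finally, we check that the same proof gives the more general theorem of~\cite{FNP,NO}. Let $0<\gamma\le 1$, and let $t\ge 1$ be an integer. A graph $\Gamma$ is {\em $(\gamma,t)$-sparse} if for all $X,Y\subseteq V(\Gamma)$ with $|X|,|Y|\ge t$, not necessarily disjoint, at most $(1-\gamma)|X||Y|$ of the pairs in $X\times Y$ are adjacent.

\begin{thm}\label{sparse}
Let $H$ be a tree with $k\ge 2$ vertices and radius at most $\eta$, and let $G$ be a subgraph of a $(\gamma,t)$-sparse graph $\Gamma$. If no copy of $H$ in $G$ is an induced subgraph of $\Gamma$, then $\partial(G)<k^2(2/\gamma)^{k\eta+1}t$.
\end{thm}
Fox, Nenadov and Pham~\cite{FNP} proved a bound linear in $t$, and Nguyen and Oum~\cite{NO} showed (for $\gamma<1/2$) that $G$ has average degree less than $(4/\gamma)^{4k\eta}t$. Since the average degree is at most $2\partial(G)$, both results follow from \ref{sparse}.

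\bigskip
\Proof
Let $\eps=(\gamma/2)^k$ and $d=k^2(2/\gamma)^{k\eta+1}t$, so $\eps d\ge 2t/\gamma$. Let $N(v)$ and $\deg(v)$ refer to $G$ as before, but let $N[v]$ now consist of $v$ and its neighbours in $\Gamma$. Call $v$ {\em bad} for $X$ if $|X\setminus N[v]|<\gamma|X|/2$. If $|X|\ge\eps d$, each vertex that is bad for $X$ is adjacent in $\Gamma$ to more than
$$|X|-\gamma|X|/2-1\ge(1-\gamma)|X|$$
members of $X$. Since $|X|\ge t$ and $\Gamma$ is $(\gamma,t)$-sparse, fewer than $t$ vertices are bad for $X$.

Suppose that $\partial(G)\ge d$, and follow the proof of \ref{explicit2} with these definitions. The forward experiment always halts, since otherwise it yields a copy of $H$ in $G$ that is induced in $\Gamma$. Claim (1) and its proof are unchanged. In the proof of (2), we use the previous paragraph in place of \ref{bad}, and $(\gamma/2)^m$ in place of $(2s)^{-m}$, and obtain $\beta\le kt/(\eps d)$. Hence $d\le k^2t\eps^{-\eta}=\gamma d/2$, a contradiction. This completes the proof of \ref{sparse}.~\bbox

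\end{document}
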